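\documentclass[12pt,centertags,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,width=16.2cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fz}{\mathfrak{z}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\diag}{diag}

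\begin{document}

\title{Word maps and perfect groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that Borel's theorem on the dominance of word maps does not extend to
perfect algebraic groups, and that it already fails for a word of length $8$ on a
group of dimension $15$. This answers a question of Gordeev, Kunyavski\u\i\ and
Plotkin. We then consider the perfect groups that they call firm, and reduce
dominance on all of them to the non-vanishing of finitely many period polynomials
of closed geodesics. As a consequence, every word outside the second commutator
subgroup is dominant on every firm group.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Let $F=F_d$ be the free group on $x_1,\dots,x_d$, with commutator subgroup $F'$
and second commutator subgroup $F''$, and let $G$ be a connected linear algebraic
group over $\C$. Identifying $G^d$ with $\Hom(F,G)$, we associate with any
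$w\in F$ the \emph{word map}
\begin{equation}\label{wordmap}
w_G:G^d\longrightarrow G\,,\qquad \rho\longmapsto\rho(w)\,,
\end{equation}
and we say that $w$ is \emph{dominant on} $G$ if the image of $w_G$ is Zariski
dense. By a theorem of Borel \cite{Bor83}, every $w\neq1$ is dominant on every
semisimple group. A group with this property must be \emph{perfect}, that is,
equal to its commutator subgroup, and Gordeev, Kunyavski\u\i\ and Plotkin asked in
\cite{GKP18a,GKP18b} whether there exist a connected perfect group and a
non-trivial word which is not dominant on it. Our first main result answers this
question. Recall that a reduced word is a \emph{palindrome} if it reads the same
in both directions.

\begin{theorem}\label{thA}
There is a connected perfect group $G$ of dimension $15$ such that for any
non-trivial palindrome $w\in F_2'$, for instance
\begin{equation}\label{w0}
w_0=x\,y\,x^{-1}y^{-2}x^{-1}y\,x\,,
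\end{equation}
the Zariski closure of the image of $w_G$ is a hypersurface of $G$.
Furthermore, a word $w\in F_d$ is dominant on all connected perfect groups if and
only if $w\notin F_d'$.
\end{theorem}

Theorem \ref{thA} is established in Section \ref{s2}. Its last assertion is an
elementary dimension count in groups with a very large centre, in the spirit of the
classical constructions of finite groups containing non-commutators, see for
instance \cite{Isa77}. The first assertion does not come from such a count. The
commutator $[x,y]$ is dominant on the same group $G$ by Example \ref{ex1}, while
every non-trivial normal subgroup of $F_d$, $d\geq2$, contains a non-trivial word
which is not. The obstruction is a symmetry: the general value of a palindrome of
$F_2'$ is conjugate to its inverse, and the general element of $G$ is not.

The unipotent radical of this group contains a trivial module. Write a
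connected perfect group as $G=U\rtimes H$, with $U$ unipotent and $H$ semisimple,
and let $\fu$ and $\fh$ be the Lie algebras of $U$ and $H$. Following
\cite{GKP18a}, we call $G$ \emph{firm} if $\fu^H=0$. It is shown there that a
product of two non-trivial words in disjoint sets of letters is dominant on any
firm group, and that any non-trivial word is dominant when a maximal torus of $H$
has no non-zero fixed vector in $\fu$. Our second main result needs neither of these
assumptions. For $w\neq1$, let $n(w)$ be the smallest non-zero number of
occurrences of $x_i^{\pm1}$, $1\leq i\leq d$, in the cyclic reduction of $w$, and
let $V_k$ be the $\SL_2(\C)$-module of binary forms of degree $k$.

\begin{theorem}\label{thB}
Let $w\in F$ be non-trivial, and let $G=U\rtimes H$ be a connected perfect group.
\begin{itemize}
\item[(a)] If $w\notin F''$, then the closure of the image of $w_G$ has
codimension at most $\dim\fu^H$. In particular, $w$ is dominant on every firm
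group.
\item[(b)] If no irreducible $H$-submodule of $\fu$ occurs in a symmetric power
$S^j\fh$ with $j$ even and $0\leq j<n(w)^2/2$, then $w$ is dominant on $G$.
\item[(c)] The word $w$ is dominant on all firm groups if and only if it is
dominant on the groups $V_{2j}\rtimes\SL_2(\C)$ with $j$ even and $0<j<n(w)^2/2$.
\end{itemize}
\end{theorem}

Thus for given $w$ and $H$, only finitely many irreducible modules can obstruct
dominance. As $w_0\notin F''$, Theorem \ref{thA} shows that firmness cannot be
dropped from the last sentence of (a). We do \emph{not} prove that every
non-trivial $w\in F''$ is dominant on every firm group. By (c), this is
equivalent to a statement about $\SL_2(\C)$ alone, whose first case we describe in
Example \ref{ex3} and leave open.

The proof of Theorem \ref{thB} identifies the obstruction to dominance with the
vanishing of a signed sum of $j$-th powers of quadratic forms, taken over the
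translates of the axis of $w$ which cross a fixed geodesic of the hyperbolic plane.
For the modular group, such sums occur in the period polynomials of the relative
Poincar\'e series of closed geodesics studied by Kohnen and Zagier \cite{KZ84} and
Katok \cite{Kat85}. Their non-vanishing for large $j$ is an algebraic counterpart
of the theorem of Borthwick, Paul and Uribe on these series in \cite{BPU95}. For
odd $j$, we use the positivity behind the invariant of Margulis \cite{Mar83},
see also \cite{GLM09}. For $w\notin F''$, we use triangular representations as in
the work of Bandman and Zarhin \cite{BZ16}. The passage from $\SL_2(\C)$ to an
arbitrary semisimple group rests on Kostant's harmonic polynomials \cite{Kos63}
and on an argument of Brylinski \cite{Bry89}.

The plan of the paper is the following. Section \ref{s1} expresses the
differential of a word map through Fox derivatives and states the results of Borel
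and Kostant that we need. Section \ref{s2} constructs a family of central
extensions and proves Theorem \ref{thA}. Section \ref{s3} introduces the period
polynomials and establishes their non-vanishing, and Section \ref{s4} deduces
Theorem \ref{thB}. Examples are given in Section \ref{s5}.

\section{Setting}\label{s1}

All groups and modules are algebraic over $\C$, and all topological terms refer to
the Zariski topology unless we work on $\R$. The \emph{Fox derivatives} of
\cite{Fox53} are the linear maps $\partial_i:\Z F\to\Z F$ determined by
$\partial_ix_l=\delta_{il}$ and $\partial_i(uv)=\partial_iu+u\,\partial_iv$ for all
$u,\,v\in F$. They satisfy
\begin{equation}\label{fund}
w-1=\sum_{i=1}^d(\partial_iw)(x_i-1)\,.
\end{equation}
We write $a\mapsto\overline a$ for the linear anti-involution of $\Z F$ extending
$g\mapsto g^{-1}$.

\begin{definition}\label{defK}
For $w\in F$, a $G$-module $V$ and $\rho\in G^d$, we set
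\begin{equation}\label{K}
K_V(w,\rho):=\big\{v\in V~:~\rho(\overline{\partial_iw})\,v=0
\ \text{ for all }1\leq i\leq d\big\}\,,
\end{equation}
and we write $\kappa(w,V)$ for the minimum of $\dim K_V(w,\rho)$ over
$\rho\in G^d$.
\end{definition}

This minimum is attained on a dense open subset of $G^d$, so that $\kappa(w,V)$ is
additive in $V$. Note that $K_{V^*}(w,\rho)$ is the annihilator of the image of the
map
\begin{equation}\label{foxmap}
V^d\longrightarrow V\,,\qquad
(v_1,\dots,v_d)\longmapsto\sum_{i=1}^d\rho(\partial_iw)\,v_i\,.
\end{equation}
Applying the anti-involution to \eqref{fund}, we get
$w^{-1}-1=\sum_i(x_i^{-1}-1)\overline{\partial_iw}$, hence
\begin{equation}\label{Kinv}
K_V(w,\rho)\subset V^{\rho(w)}\,.
\end{equation}
From \eqref{Kinv} and
$\partial_i(gwg^{-1})=(1-gwg^{-1})\,\partial_ig+g\,\partial_iw$, we deduce that
$K_V(gwg^{-1},\rho)=\rho(g)K_V(w,\rho)$ for all $g\in F$. In particular,
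$\kappa(w,V)$ only depends on the conjugacy class of $w$.

\begin{theorem}[{\cite{Bor83}}]\label{borel}
Every non-trivial word is dominant on every connected semisimple group.
\end{theorem}

\begin{lemma}\label{diff}
Let $G$ be a connected group with Lie algebra $\fg$. For any $\rho\in G^d$, the
differential of $w_G$ at $\rho$ has corank $\dim K_{\fg^*}(w,\rho)$. If $w\neq1$
and $G=U\rtimes H$ with $U$ unipotent and $H$ semisimple, then
\begin{equation}\label{codim}
\codim\overline{w_G(G^d)}\leq\kappa(w,\fu^*)\,,
\end{equation}
where $\fu^*$ is regarded as an $H$-module. Finally, $\kappa(w,\fh^*)=0$ for
$w\neq1$.
\end{lemma}

\begin{proof}
Given $X_1,\dots,X_d\in\fg$, set $\rho_t(x_i)=\exp(tX_i)\rho(x_i)$. The map sending
$u\in F$ to the derivative of $\rho_t(u)\rho(u)^{-1}$ at $t=0$ is the cocycle
$F\to\fg$ with value $X_i$ on $x_i$. Hence the differential of $w_G$ at $\rho$ is
the map \eqref{foxmap} for $V=\fg$, which proves the first assertion. By Theorem
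\ref{borel} and generic smoothness, we get $\kappa(w,\fh^*)=0$. As
$\fg=\fh\oplus\fu$ as an $H$-module, the corank at a general point of
$H^d\subset G^d$ is then $\kappa(w,\fu^*)$, and this gives \eqref{codim}.
\end{proof}

Let now $H$ be connected and semisimple. Fix a \emph{principal} homomorphism
$\phi:\SL_2(\C)\to H$ as in \cite{Kos59}, and set
\begin{equation}\label{principal}
\eta:=d\phi\begin{pmatrix}1&0\\0&-1\end{pmatrix}\,,\qquad
e:=d\phi\begin{pmatrix}0&1\\0&0\end{pmatrix}\,.
\end{equation}
Both $\eta$ and $e$ are regular elements of $\fh$. The centralizer of $\eta$ is a
maximal torus $T$, and every simple root takes the value $2$ on $\eta$. A
polynomial on $\fh$ is \emph{harmonic} if it is killed by all $H$-invariant
differential operators with constant coefficients and without constant term. The
harmonic polynomials form a graded $H$-module.

\begin{theorem}[{\cite{Kos63}}]\label{kostant}
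For any regular $X\in\fh$, restriction is an isomorphism from the space of harmonic
polynomials onto the space of regular functions on the adjoint orbit of $X$.
\end{theorem}

\section{Central extensions}\label{s2}

Set $\fs:=\mathfrak{sl}_2(\C)$ and $M:=\C^m$ with $m\geq2$. Consider the
alternating bilinear map $\beta$ on $\fs\otimes M$ with values in $\Lambda^2M$
defined by
\begin{equation}\label{beta}
\beta(A\otimes\mu,A'\otimes\mu')=\tr(AA')\,\mu\wedge\mu'\,.
\end{equation}
Let $N_m$ be the unipotent group $(\fs\otimes M)\times\Lambda^2M$ with the product
\begin{equation}\label{product}
(\xi,z)(\xi',z')=\big(\xi+\xi',\,z+z'+\beta(\xi,\xi')\big)\,,
\end{equation}
so that $(\xi,z)^{-1}=(-\xi,-z)$. As $\beta$ is invariant under the adjoint action
of $\SL_2(\C)$ on $\fs$, we can form
\begin{equation}\label{Gm}
G_m:=N_m\rtimes\SL_2(\C)\,,\qquad \dim G_m=3+3m+\binom m2\,.
\end{equation}
The group $G_m$ is connected. It is perfect because $[\fs,\fs]=\fs$ and the values
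of $\beta$ span $\Lambda^2M$. The subgroup $Z:=\Lambda^2M$ is central. If
$R:=\C\oplus M$ is the local ring with $M^2=0$, then $(\xi,z)h\mapsto(1+\xi)h$
induces an isomorphism
\begin{equation}\label{quot}
G_m/Z\simeq\SL_2(R)\,.
\end{equation}

Over $\C$, the involution in the following lemma is classical, see for instance
\cite{Jor79}. We need it over $R$.

\begin{lemma}\label{invol}
Let $a,\,b\in\SL_2(R)$ be such that $\det(ab-ba)$ is invertible. Then there exists
$g\in\SL_2(R)$ with $gag^{-1}=a^{-1}$ and $gbg^{-1}=b^{-1}$.
\end{lemma}

\begin{proof}
Any two $2\times2$ matrices over a commutative ring satisfy
\begin{equation}\label{CH}
AB+BA=\tr(A)B+\tr(B)A+\big(\tr(AB)-\tr(A)\tr(B)\big)\,.
\end{equation}
The matrix $g_0:=ab-ba$ has $\tr(g_0)=\tr(g_0a)=\tr(g_0b)=0$. Thus \eqref{CH} gives
$g_0a=(\tr(a)-a)g_0=a^{-1}g_0$, and likewise $g_0b=b^{-1}g_0$. Every unit of $R$ is
a square, so that a scalar multiple of $g_0$ has determinant $1$.
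\end{proof}

Let $\Omega\subset G_m$ be the open set of elements whose image $h\in\SL_2(\C)$
satisfies $\tr(h)\neq\pm2$, and set $\delta:=\diag(1,-1)\in\fs$. Every element of
$\Omega$ is conjugate to one of the form
\begin{equation}\label{normal}
\gamma=(\delta\otimes\mu,z)\,h\,,\qquad
h=\diag(t,t^{-1})\,,\quad t^2\neq1\,,\quad\mu\in M\,,\quad z\in\Lambda^2M\,.
\end{equation}
Indeed, we can first make $h$ diagonal. Conjugation by $(\xi',0)$ then adds
$(1-\Ad h)\xi'$ to the component in $\fs\otimes M$, and $1-\Ad h$ is invertible on
the off-diagonal matrices. The image of $\gamma$ in $\SL_2(R)$ has trace
$t+t^{-1}+(t-t^{-1})\mu$, so that $\mu\neq0$ is a dense open condition on
$\Omega/Z$.

\begin{lemma}\label{real}
The element $\gamma$ of \eqref{normal} is conjugate to $\gamma^{-1}$ in $G_m$ if
and only if $z\in\mu\wedge M$. For fixed $\mu$ and $h$, all the elements with
$z\in\mu\wedge M$ are conjugate to each other.
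\end{lemma}

\begin{proof}
The semisimple element $h$ commutes with the unipotent element
$u:=(\delta\otimes\mu,z)$, so that $\gamma=uh$ is the Jordan decomposition of
$\gamma$. Hence $g\gamma g^{-1}=\gamma^{-1}$ if and only if $ghg^{-1}=h^{-1}$ and
$gug^{-1}=u^{-1}$. The first condition means that $g=sc$, where
$s=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ and $c$ centralizes
$h$. As $t^2\neq1$, this amounts to $c=(\delta\otimes\nu,z')h'$ with $\nu\in M$,
$z'\in\Lambda^2M$ and $h'$ diagonal. By \eqref{beta} and \eqref{product}, we have
\begin{equation}\label{conj}
cuc^{-1}=(\delta\otimes\mu,\,z+4\nu\wedge\mu)\,,\qquad
gug^{-1}=(-\delta\otimes\mu,\,z+4\nu\wedge\mu)\,.
\end{equation}
Since $u^{-1}=(-\delta\otimes\mu,-z)$, the second condition reads
$z=2\mu\wedge\nu$. This proves the first assertion, and the second one follows from
the first formula of \eqref{conj}.
\end{proof}

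\begin{theorem}\label{th-pal}
For any non-trivial palindrome $w\in F_2'$, the closure of the image of $w_{G_m}$
has codimension $\binom{m-1}2$ in $G_m$.
\end{theorem}

\begin{proof}
Let $\mathcal U\subset G_m^2$ be the set of pairs $(a,b)$ such that
$w(a,b)\in\Omega$ and whose images in $\SL_2(R)$ satisfy the hypothesis of Lemma
\ref{invol}. Both conditions are open and only involve the images of $a$ and $b$ in
$\SL_2(\C)$. Each of them holds somewhere, the first one by Theorem \ref{borel}.
Thus $\mathcal U$ is dense, and it is stable under conjugation. It suffices to
compute the dimension of the constructible set $I:=w_{G_m}(\mathcal U)$.

Let $(a,b)\in\mathcal U$. Lifting the element given by Lemma \ref{invol} through
\eqref{quot}, we get $g\in G_m$ and $z_1,\,z_2\in Z$ with $gag^{-1}=a^{-1}z_1$ and
$gbg^{-1}=b^{-1}z_2$. As $Z$ is central and both exponent sums of $w$ vanish, we
have
\begin{equation}\label{wreal}
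g\,w(a,b)\,g^{-1}=w(a^{-1},b^{-1})=w(a,b)^{-1}\,,
\end{equation}
where the last equality holds because $w$ is a palindrome. Hence every element of
$I$ is conjugate to its inverse. As $I$ is stable under conjugation, Lemma
\ref{real} shows that each non-empty fibre of $I\to G_m/Z$ is isomorphic to
$\mu\wedge M$. This space has dimension $m-1$ for $\mu\neq0$, and is a point for
$\mu=0$.

On the other hand, the unipotent radical of $G_m/Z$ is the module $\fs^{\oplus m}$,
so that $w$ is dominant on $G_m/Z$ by Lemma \ref{diff}. The image of $I$ in $G_m/Z$
is therefore dense, and $\dim I=\dim(G_m/Z)+m-1$. The codimension of $I$ is then
$\binom m2-(m-1)=\binom{m-1}2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thA}]
The first assertion is the case $m=3$ of Theorem \ref{th-pal}, since
$\dim G_3=15$. If $w\notin F_d'$, then one of its exponent sums is non-zero. At the
trivial homomorphism, $\partial_iw$ acts as the $i$-th exponent sum, so that $w$ is
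dominant on every connected group by Lemma \ref{diff}. If $w\in F_d'$, then
$w_{G_m}$ factors through $(G_m/Z)^d$, which has dimension $d(3m+3)$. By
\eqref{Gm}, this is smaller than $\dim G_m$ for $m=6d$, because
$\binom{6d}2=18d^2-3d$ exceeds $(d-1)(18d+3)=18d^2-15d-3$.
\end{proof}

\section{Period polynomials}\label{s3}

In this section, we take $H=\SL_2(\C)$, acting on $V_k$ by
$(gP)(\zeta)=P(g^{-1}\zeta)$ for $\zeta\in\C^2$. For
$h=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\C)$, consider
the quadratic form
\begin{equation}\label{Q}
Q_h(\zeta):=\det(\zeta,h\zeta)\,,\qquad Q_h(z,1)=cz^2+(d-a)z-b\,.
\end{equation}
Its roots are the fixed points of $h$ on the projective line, and we have
$gQ_h=Q_{ghg^{-1}}$ and $Q_{h^{-1}}=-Q_h$. If $h$ has infinite order and is
semisimple or unipotent, then $V_{2j}^h$ is the line spanned by $Q_h^j$.

Let $w=y_1\cdots y_N$ be a non-trivial cyclically reduced word, with
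$y_s\in\{x_1^{\pm1},\dots,x_d^{\pm1}\}$, and fix $1\leq i\leq d$. Let $S_i$ be the
set of indices $s$ such that $y_s=x_i^{\varepsilon_s}$ with $\varepsilon_s=\pm1$.
Then
\begin{equation}\label{foxexp}
\partial_iw=\sum_{s\in S_i}\varepsilon_s\,g_s\,,\qquad
g_s:=\begin{cases}y_1\cdots y_{s-1}&\text{if }\varepsilon_s=1\,,\\
y_1\cdots y_s&\text{if }\varepsilon_s=-1\,.\end{cases}
\end{equation}
For any $s\in S_i$, the word $u_s:=g_s^{-1}w^{\varepsilon_s}g_s$ is cyclically
reduced, has length $N$ and begins with $x_i$.

\begin{definition}\label{defP}
For $j\geq1$ and $\sigma\in\Hom(F,\SL_2(\C))$, the \emph{period polynomial} of $w$
is
\begin{equation}\label{period}
P_{i,j}(\sigma):=\sigma(\overline{\partial_iw})\,Q_{\sigma(w)}^j
=\sum_{s\in S_i}\varepsilon_s\,Q_{\sigma(g_s^{-1}wg_s)}^j
=\sum_{s\in S_i}\varepsilon_s^{\,j+1}\,Q_{\sigma(u_s)}^j\,.
\end{equation}
For any $w\neq1$, we also set $E(w):=\{j\geq1:\kappa(w,V_{2j})>0\}$.
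\end{definition}

By \eqref{Kinv}, if $V_{2j}^{\sigma(w)}$ is spanned by $Q_{\sigma(w)}^j$ and
$P_{i,j}(\sigma)\neq0$ for some $i$, then $j\notin E(w)$.

\begin{theorem}\label{th-E}
Let $w\in F$ be non-trivial. Then every $j\in E(w)$ is even and satisfies
$j<n(w)^2/2$. If $w\notin F''$, then $E(w)$ is empty.
\end{theorem}

\begin{proof}
As $E(w)$ only depends on the conjugacy class of $w$, we can assume that $w$ is
cyclically reduced. Choose $i$ such that $S_i$ has $n:=n(w)$ elements. Take
pairwise disjoint compact intervals $I_y\subset\R$ indexed by the letters
$y=x_l^{\pm1}$, with $I_{x_i}\subset\,]0,+\infty[$ and all the other ones in
$]-\infty,0[$. Let $\sigma:F\to\SL_2(\R)$ be a Schottky representation such that
each $\sigma(y)$ maps the closure of $\mathbb P^1(\R)\setminus I_{y^{-1}}$ onto
$I_y$.

For any non-trivial cyclically reduced word $u=y'_1\cdots y'_N$, the element
$\sigma(u)$ is hyperbolic. Its attracting fixed point $z^+(u)$ lies in
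$\sigma(y'_1\cdots y'_{l-1})I_{y'_l}$ for all $1\leq l\leq N$, and its repelling
fixed point is $z^-(u)=z^+(u^{-1})$. In particular, distinct cyclically reduced
words of the same length have distinct attracting points and distinct repelling
points. As $u_s$ begins with $x_i$ and does not end with $x_i^{-1}$, we have
\begin{equation}\label{cross}
z^-(u_s)<0<z^+(u_s)\qquad\text{for all }s\in S_i\,.
\end{equation}

Let us first consider odd $j$. All the matrices $\sigma(u_s)$ have the same
eigenvalues $\lambda^{\pm1}$, with $\lambda\in\R$ and $|\lambda|>1$. If $(c_s,d_s)$
is the second row of $\sigma(u_s)$, then $c_sz^\pm(u_s)+d_s=\lambda^{\pm1}$, so that
\begin{equation}\label{sign}
c_s\big(z^+(u_s)-z^-(u_s)\big)=\lambda-\lambda^{-1}\,.
\end{equation}
By \eqref{cross}, the numbers $c_s$ are non-zero and all have the same sign. By
\eqref{Q} and \eqref{period}, the coefficient of $z^{2j}$ in $P_{i,j}(\sigma)(z,1)$
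is $\sum_sc_s^j\neq0$. Thus $j\notin E(w)$.

Let now $j\geq1$ be arbitrary, and assume that $P_{i,j}(\sigma)=0$. Since a
non-trivial element of a free group is not conjugate to its inverse, $u_s=u_{s'}$
implies $\varepsilon_s=\varepsilon_{s'}$. Collecting equal terms in \eqref{period},
we get a non-trivial linear relation between the $j$-th powers of at most $n$
quadratic polynomials in $z$, all of whose roots are distinct by \eqref{cross} and
the preceding paragraphs. We bound $j$ by the Wronskian argument of \cite{NS79}.
Take a minimal relation, involving $r$ of these powers, so that $2\leq r\leq n$.
Any $r-1$ of them are linearly independent, and their Wronskian $W\neq0$ does not
depend on their choice, up to a constant factor. Hence $W$ vanishes to order at
least $j-r+2$ at each of the $2r$ roots. On the other hand, the Wronskian of $r-1$
polynomials of degree at most $2j$ has degree at most $(r-1)(2j-r+2)$. We get
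\begin{equation}\label{wronsk}
2r(j-r+2)\leq(r-1)(2j-r+2)\,,
\end{equation}
that is, $2j\leq(r-2)(r+1)<n^2$. This proves the first assertion.

If $w\notin F'$, then $K_V(w,\sigma)=0$ for every $V$ when $\sigma$ is trivial, so
that $E(w)$ is empty. Assume finally that $w\in F'\setminus F''$, and let
$p_l\in\Z[\tau_1^{\pm1},\dots,\tau_d^{\pm1}]$ be the image of $\partial_lw$ in the
group ring of $F/F'$. By the theorem of Magnus \cite{Mag39}, an element of $F$ lies
in $F''$ if and only if all these images vanish. Choose $i$ with $p_i\neq0$. Given
$j\geq1$, take $\tau\in(\C^*)^d$ such that
\begin{equation}\label{tau}
p_i(\tau_1,\dots,\tau_d)\neq0\quad\text{and}\quad
p_i(\tau_1^{-j},\dots,\tau_d^{-j})\neq0\,.
\end{equation}
Let $\sigma$ be an upper triangular representation such that $\sigma(x_l)$ acts by
$z\mapsto\tau_lz+\delta_{il}$. Then
$\sigma(w)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$ with
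$b=p_i(\tau)\neq0$. For any $g\in F$, the element $\sigma(g^{-1}wg)$ is the
translation by $b/\tau(g)$, where $\tau(g)$ is the monomial associated with $g$.
Thus \eqref{Q}, \eqref{foxexp} and \eqref{period} give
\begin{equation}\label{triang}
P_{i,j}(\sigma)(z,1)=(-b)^j\,p_i(\tau_1^{-j},\dots,\tau_d^{-j})\neq0\,,
\end{equation}
so that $j\notin E(w)$.
\end{proof}

\begin{proposition}\label{affine}
For any $j\geq1$, a non-trivial word $w$ is dominant on $V_{2j}\rtimes\SL_2(\C)$ if
and only if $j\notin E(w)$.
\end{proposition}

\begin{proof}
Identify $V_{2j}$ with its dual by an invariant bilinear form
$\langle\cdot,\cdot\rangle$. If $j\notin E(w)$, then $w$ is dominant by
\eqref{codim}. Assume that $j\in E(w)$. The value of $w$ on
$\big((v_1,\sigma(x_1)),\dots,(v_d,\sigma(x_d))\big)$ is the pair $(v,h)$, where
$h=\sigma(w)$ and $v$ is given by \eqref{foxmap}. By Theorem \ref{borel}, the space
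$V_{2j}^h$ is the line spanned by $Q_h^j$ for all $\sigma$ in a dense open set. For
such $\sigma$, the non-zero space $K_{V_{2j}}(w,\sigma)$ equals this line by
\eqref{Kinv}. The image of the word map is therefore contained in the proper closed
subset defined by $\langle v,Q_h^j\rangle=0$.
\end{proof}

\section{Word maps on firm groups}\label{s4}

Let $H$ be connected and semisimple, and let $\phi$, $\eta$, $e$ and $T$ be as in
\eqref{principal}. A non-trivial irreducible $H$-module may contain vectors fixed
by $\phi(\SL_2(\C))$, so that we cannot bound $\kappa(w,V)$ by simply restricting
$V$ to $\SL_2(\C)$. The following lemma keeps track of the maximal torus during the
specialization. For a regular semisimple $h\in H$, we write
$\fz(h):=\Ker(\Ad h-1)$ for the Cartan subalgebra that it centralizes.

\begin{lemma}\label{closed}
Let $w\neq1$, and let $V$ be an $H$-module with $\kappa(w,V)>0$. Then for any
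$\rho\in H^d$ such that $\rho(w)$ is regular semisimple, the space $K_V(w,\rho)$
contains a non-zero vector killed by $\fz(\rho(w))$.
\end{lemma}

\begin{proof}
Let $\mathcal U\subset H^d$ be the open set of all $\rho$ such that $\rho(w)$ is
regular semisimple. The spaces $\fz(\rho(w))$ form a vector bundle over
$\mathcal U$, so that the conclusion of the lemma is a closed condition on
$\rho\in\mathcal U$. As $\mathcal U$ is irreducible, it suffices to check it on a
non-empty open subset.

The set of regular semisimple $h\in H$ with $\dim V^h=\dim V^T$ is open and
non-empty, and for such $h$, the space $V^h$ is killed by $\fz(h)$. By Theorem
\ref{borel}, its preimage under $w_H$ is open and non-empty. On this preimage, the
conclusion follows from \eqref{Kinv}, since $K_V(w,\rho)\neq0$ for all $\rho$.
\end{proof}

\begin{theorem}\label{th-red}
Let $w\neq1$, and let $V$ be a non-trivial irreducible $H$-module with
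$\kappa(w,V)>0$. Then there exists $j\in E(w)$ such that $V$ occurs in $S^j\fh$.
\end{theorem}

\begin{proof}
Decompose $V$ into irreducible modules under $\phi(\SL_2(\C))$. Choose
$\sigma\in\SL_2(\C)^d$ such that $\phi(\sigma(w))$ is regular semisimple and such
that $\dim K_{V_k}(w,\sigma)=\kappa(w,V_k)$ for each of the finitely many types
$V_k$ which appear. These are open conditions, and each of them holds somewhere.
For the first one, this follows from Theorem \ref{borel}, since a positive root
$\alpha$ takes the value $t^{2\operatorname{ht}(\alpha)}$ on
$\phi(\diag(t,t^{-1}))$. Conjugating $\sigma$, we can assume that $\sigma(w)$ is
diagonal, so that $\fz(\phi(\sigma(w)))$ is the Lie algebra of $T$. Lemma
\ref{closed} then provides a non-zero vector
\begin{equation}\label{v}
v\in K_V(w,\phi\circ\sigma)\cap V^T\,.
\end{equation}

We now argue as in \cite{Bry89}. As $T$ is the stabilizer of $\eta$, the formula
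$f(\Ad(g)\eta)=gv$ defines an $H$-equivariant regular map from the orbit of $\eta$
to $V$. By Theorem \ref{kostant}, it is the restriction of a unique harmonic
polynomial map $f_0+\dots+f_j:\fh\to V$, where $f_l$ is homogeneous of degree $l$
and $f_j\neq0$. By uniqueness, each $f_l$ is equivariant. In particular, $V$ occurs
in $S^j\fh$, and $j\geq1$ since $V$ is non-trivial. Theorem \ref{kostant} applied
to $e$ shows that $f_j$ does not vanish identically on the orbit of $e$, hence
$f_j(e)\neq0$. Since $\Ad(\exp(te))\eta=\eta-2te$, the polynomial
\begin{equation}\label{degree}
t\longmapsto\exp(te)\,v=(f_0+\dots+f_j)(\eta-2te)
\end{equation}
has degree exactly $j$. This means that $e^jv\neq0$ and $e^{j+1}v=0$. As $v$ has
weight zero for $\eta$, it follows that $v$ has a non-zero component in a summand
of type $V_{2j}$.

The operators $\phi(\sigma(\overline{\partial_iw}))$ preserve each summand, so that
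by \eqref{v}, this component lies in $K_{V_{2j}}(w,\sigma)$. By the choice of
$\sigma$, we conclude that $\kappa(w,V_{2j})>0$, that is, $j\in E(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thB}]
By Lemma \ref{diff}, the codimension of the closure of the image of $w_G$ is at
most the sum of the numbers $\kappa(w,V)$ over the irreducible summands $V$ of
$\fu^*$. There are $\dim\fu^H$ trivial summands, and each of them contributes at
most $1$. By Theorem \ref{th-red}, a non-trivial summand contributes $0$ unless it
occurs in $S^j\fh$ for some $j\in E(w)$.

If $w\notin F''$, then $E(w)$ is empty by Theorem \ref{th-E}, and we get (a). For
(b), note that the modules $S^j\fh$ are self-dual, so that the hypothesis also holds
for $\fu^*$. The case $j=0$ of the hypothesis excludes trivial summands, and by
Theorem \ref{th-E}, the other cases exclude all $j\in E(w)$.

For (c), the groups $V_{2j}\rtimes\SL_2(\C)$ with $j\geq1$ are perfect and firm,
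which gives one implication. Conversely, if $w$ is dominant on those listed in (c),
then $E(w)$ is empty by Theorem \ref{th-E} and Proposition \ref{affine}. Hence $w$
is dominant on every firm group.
\end{proof}

\section{Main examples}\label{s5}

\begin{example}\label{ex1}
Consider the group $G_3$ of Theorem \ref{thA}. The following result shows that the
failure of dominance on $G_3$ depends on the word, and that it occurs arbitrarily
deep in the free group.

\begin{proposition}
The commutator $xyx^{-1}y^{-1}$ is dominant on $G_3$. On the other hand, for
$d\geq2$, every non-trivial normal subgroup of $F_d$ contains a non-trivial word
which is not dominant on $G_3$.
\end{proposition}

\begin{proof}
For $w=xyx^{-1}y^{-1}$, the Fox derivatives are $1-xyx^{-1}$ and $x-w$. Together
with \eqref{Kinv}, this shows that every vector of $K_{\fg^*}(w,\rho)$ is fixed by
$\rho(F_2)$, where $\fg$ is the Lie algebra of $G_3$. As $G_3$ is perfect, $\fg^*$
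has no non-zero invariant vector. By Lemma \ref{diff}, it thus suffices to find
$\rho$ with dense image.

Take $\sigma:F_2\to\SL_2(\C)$ with dense image. Then $H^1(F_2,\fs)$ has dimension
$6-3=3$, and three cocycles representing a basis define a homomorphism from $F_2$
to $(\fs\otimes M)\rtimes\SL_2(\C)=G_3/Z$. The closure of its image meets
$\fs\otimes M$ in a submodule $\fs\otimes M'$. If $M'\neq M$, choose a hyperplane
$M''\supset M'$. Modulo $\fs\otimes M''$, the closure is then a Levi subgroup of
$\fs\rtimes\SL_2(\C)$, hence is conjugate to $\SL_2(\C)$. This means that a
non-trivial combination of the three cocycles is a coboundary, a contradiction. So
the image is dense in $G_3/Z$. For any lift $\rho$ to $G_3$, the closure of
$\rho(F_2)$ then contains $[G_3,G_3]=G_3$.

A non-trivial normal subgroup of $F_d$ contains two non-commuting elements $u$ and
$v$, which generate a free group of rank $2$. It thus contains the non-trivial word
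$w_0(u,v)$, all of whose values are values of $w_0$.
\end{proof}
\end{example}

\begin{example}\label{ex2}
For the word $w_0$ of \eqref{w0}, the image of the Fox derivative with respect to
$x$ in $\Z[\tau_1^{\pm1},\tau_2^{\pm1}]$ is
\begin{equation}
1-\tau_2-\tau_1^{-1}\tau_2^{-1}+\tau_1^{-1}\neq0\,,
\end{equation}
so that $w_0\notin F''$. By Theorem \ref{thB}, this word is dominant on every firm
group, and in particular on $G_m/Z$ for all $m$. On $G_m$ itself, Theorem
\ref{thB}\,(a) bounds the codimension of its image by $\binom m2$, while the exact
value is $\binom{m-1}2$ by Theorem \ref{th-pal}. Hence the bound of Theorem
\ref{thB}\,(a) is asymptotically sharp.
\end{example}

\begin{example}\label{ex3}
Let $G=U\rtimes\SL_2(\C)$ be firm. The irreducible summands of $S^j\fs$ are the
modules $V_{2l}$ with $l\leq j$ and $l\equiv j$ modulo $2$. Theorem \ref{thB}\,(b)
then shows that every non-trivial word is dominant on $G$ as soon as $\fu$ has no
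summand $V_k$ with $k$ divisible by $4$. The smallest case not covered is the
group $V_4\rtimes\SL_2(\C)$ of dimension $8$. By Proposition \ref{affine} and
Definition \ref{defP}, a non-trivial cyclically reduced word $w$ fails to be
dominant on it if and only if
\begin{equation}\label{open}
\sum_{s\in S_i}\varepsilon_s\,Q_{\sigma(u_s)}^2=0
\qquad\text{for all }1\leq i\leq d\text{ and all }
\sigma\in\Hom(F,\SL_2(\C))\,.
\end{equation}
By Theorem \ref{th-E}, such a word would lie in $F''$. We do not know whether one
exists.
\end{example}

\begin{thebibliography}{GKP18b}

\bibitem[BZ16]{BZ16}
T.~Bandman and Yu.~G.~Zarhin, \emph{Surjectivity of certain word maps on
$PSL(2,\mathbb C)$ and $SL(2,\mathbb C)$}, Eur. J. Math. \textbf{2} (2016),
614--643.

\bibitem[Bor83]{Bor83}
A.~Borel, \emph{On free subgroups of semisimple groups}, Enseign. Math. (2)
\textbf{29} (1983), 151--164.

\bibitem[BPU95]{BPU95}
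D.~Borthwick, T.~Paul and A.~Uribe, \emph{Legendrian distributions with
applications to relative Poincar\'e series}, Invent. Math. \textbf{122} (1995),
359--402.

\bibitem[Bry89]{Bry89}
R.~K.~Brylinski, \emph{Limits of weight spaces, Lusztig's $q$-analogs, and
fiberings of adjoint orbits}, J. Amer. Math. Soc. \textbf{2} (1989), 517--533.

\bibitem[Fox53]{Fox53}
R.~H.~Fox, \emph{Free differential calculus. I}, Ann. of Math. (2) \textbf{57}
(1953), 547--560.

\bibitem[GLM09]{GLM09}
W.~M.~Goldman, F.~Labourie and G.~Margulis, \emph{Proper affine actions and
geodesic flows of hyperbolic surfaces}, Ann. of Math. (2) \textbf{170} (2009),
1051--1083.

\bibitem[GKP18a]{GKP18a}
N.~Gordeev, B.~Kunyavski\u\i\ and E.~Plotkin, \emph{Word maps on perfect algebraic
groups}, Internat. J. Algebra Comput. \textbf{28} (2018), 1487--1515.

\bibitem[GKP18b]{GKP18b}
N.~Gordeev, B.~Kunyavski\u\i\ and E.~Plotkin, \emph{Geometry of word equations in
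simple algebraic groups over special fields}, Russian Math. Surveys \textbf{73}
(2018), 753--796.

\bibitem[Isa77]{Isa77}
I.~M.~Isaacs, \emph{Commutators and the commutator subgroup}, Amer. Math. Monthly
\textbf{84} (1977), 720--722.

\bibitem[J{\o}r79]{Jor79}
T.~J{\o}rgensen, \emph{Comments on a discreteness condition for subgroups of
$SL(2,\mathbf C)$}, Canad. J. Math. \textbf{31} (1979), 87--92.

\bibitem[Kat85]{Kat85}
S.~Katok, \emph{Closed geodesics, periods and arithmetic of modular forms},
Invent. Math. \textbf{80} (1985), 469--480.

\bibitem[KZ84]{KZ84}
W.~Kohnen and D.~Zagier, \emph{Modular forms with rational periods}, in: Modular
forms (Durham, 1983), Horwood, Chichester, 1984, 197--249.

\bibitem[Kos59]{Kos59}
B.~Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of
a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

\bibitem[Kos63]{Kos63}
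B.~Kostant, \emph{Lie group representations on polynomial rings}, Amer. J. Math.
\textbf{85} (1963), 327--404.

\bibitem[Mag39]{Mag39}
W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. (2) \textbf{40}
(1939), 764--768.

\bibitem[Mar83]{Mar83}
G.~A.~Margulis, \emph{Free completely discontinuous groups of affine
transformations}, Dokl. Akad. Nauk SSSR \textbf{272} (1983), 785--788.

\bibitem[NS79]{NS79}
D.~J.~Newman and M.~Slater, \emph{Waring's problem for the ring of polynomials},
J. Number Theory \textbf{11} (1979), 477--487.

\end{thebibliography}

\end{document}
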